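\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\newcommand{\wir}{\operatorname{wir}}

\begin{document}

\title{Coarse wirings and asymptotic cones of nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two groups of polynomial growth of the same degree, and show that if their asymptotic cones are not isomorphic, then wiring an $n$-vertex ball of the first into the second requires volume at least $n(\log n)^a$ for some $a>0$. The separation profile gives only a linear bound here, so this answers a question of Barrett and Hume about other obstructions to wirings. For instance, a thick embedding of a ball of the discrete Heisenberg group in $\R^4$ has volume at least $n(\log n)^{1/3-o(1)}$.

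We also show that a power of $\log n$ always suffices when the degrees are equal, and that linear volume suffices when the target has larger degree.

The lower bounds come from a quantitative form of Pansu's theorem for mappings whose edge lengths are controlled only on average.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The problem of laying out a network in as little volume as possible goes back to Kolmogorov and Barzdin \cite{KB}, see also \cite{GG}. Barrett and Hume \cite{BH} made it into a coarse invariant of a pair of graphs, the wiring profile. The profile is linear whenever there is a regular map from the first graph to the second, that is, a Lipschitz map with fibers of bounded cardinality. Their lower bounds come from one obstruction to regular maps, the separation profile of \cite{BST}, and they ask in their final section whether other such obstructions also bound wiring profiles from below. In this paper we settle this for two classical obstructions for groups of polynomial growth. The asymptotic cone does give a lower bound, and the asymptotic dimension does not.

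Let $F$ be a finite graph and $Y$ a graph. A {\bf coarse $k$-wiring} of $F$ into $Y$ sends vertices to vertices, and each edge to a walk (its {\bf wire}) joining the images of its endpoints, so that each vertex of $Y$ is the image of at most $k$ vertices, and each edge of $Y$ lies on at most $k$ wires. Its {\bf volume} is the number of vertices in its image. For a graph $X$, the {\bf wiring profile} $\wir^k_{X\ra Y}(n)$ is the least $v\leq\infty$ such that every subgraph of $X$ with at most $n$ vertices has a coarse $k$-wiring into $Y$ of volume at most $v$.

Throughout, $\Ga$ and $\La$ are finitely generated groups of polynomial growth, of degrees $Q\geq2$ and $Q'\geq 2$. We fix finite symmetric generating sets and identify the groups with their Cayley graphs. We write $|g|$ for word length, $d(g,h)=|g^{-1}h|$, and $B_R$ for the closed $R$-ball about the identity in $\Ga$. We recall that the asymptotic cones of $\Ga$ and $\La$ are Carnot groups $G$ and $G'$, of homogeneous dimensions $Q$ and $Q'$ \cite{gromov,pansu_croissance}.

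The separation profile of $\Ga$ is comparable to $n^{1-1/Q}$ \cite{HMT}. If $Q>Q'$, this forces $\wir^k_{\Ga\ra\La}(n)$ to grow at least like a power of $n$ larger than one \cite{BH}. If $Q\leq Q'$ it gives no information. Our first result concerns the critical case.

\begin{theorem}
\label{thm_lower}
Suppose that $Q=Q'$, and that $G$ and $G'$ are not isomorphic.
\begin{enumerate}
\item There is an $a>0$ such that for every $k$ and all sufficiently large $n$,
$$
\wir^k_{\Ga\ra\La}(n)\geq n(\log n)^a\,.
$$
\item If $\La=\Z^Q$ and $m$ is the dimension of the first layer of $G$, then for every $k$ there is a $c>0$ such that for all sufficiently large $n$,
$$
\wir^k_{\Ga\ra\Z^Q}(n)\geq c\,n\left(\frac{\log n}{\log\log n}\right)^{\frac{Q-m}{2(Q-1)}}.
$$
\end{enumerate}
Both bounds hold already for the largest ball with at most $n$ vertices.
\end{theorem}

A $1$-thick embedding of a bounded degree graph in $\R^Q$ gives a coarse wiring into $\Z^Q$ whose volume is at most a constant times the measure of the $1$-neighborhood of the image \cite[Section 1.2]{BH}. Thus for an $n$-vertex ball of the discrete Heisenberg group, where $Q=4$ and $m=2$, every $1$-thick embedding in $\R^4$ has volume at least $c\,n(\log n/\log\log n)^{1/3}$.

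The next result shows that a power of the logarithm is the right kind of loss, and that it disappears when the target grows faster.

\begin{theorem}
\label{thm_upper}~
\begin{enumerate}
\item If $Q<Q'$, then there are $k$ and $C$ such that $\wir^k_{\Ga\ra\La}(n)\leq Cn$ for all $n$.
\item If $Q=Q'$ and $b>Q/(Q-1)$, then there are $k$ and $C$ such that $\wir^k_{\Ga\ra\La}(n)\leq Cn(\log n)^b$ for all $n\geq2$.
\end{enumerate}
\end{theorem}

For example, $\Z^5$ has linear wiring profile into a lattice of the Engel group, which has growth degree $7$ and asymptotic dimension $4$. There is no regular map in this case, because regular maps cannot lower asymptotic dimension \cite{BST}. The first example of a linear profile without a regular map, a tree wired into $\Z^2$, was pointed out by Kelly \cite{kelly}, following Valiant \cite{valiant}.

Wirings of arbitrary bounded degree graphs into groups of polynomial growth have been studied by Kalifa \cite{kalifa} and by Nenadov and Schillewaert \cite{NS}; the lower bound for that problem again comes from separation. For planar layouts of certain specially designed graphs, Leighton \cite{leighton} went beyond the separation bound using crossing numbers. We know of no earlier superlinear bound between groups of the same growth degree.

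Combining the two theorems with the separation bound for $Q>Q'$, we obtain:

\begin{corollary}
\label{cor_linear}
Suppose $\Ga$ and $\La$ are quasi-isometric to their asymptotic cones, as is the case for nilpotent groups of step at most $2$. Then $\wir^k_{\Ga\ra\La}$ grows linearly for some $k$ if and only if $Q<Q'$ or the two groups are quasi-isometric.

Without any assumption on $\Ga$, the profile $\wir^k_{\Ga\ra\Z^{Q'}}$ grows linearly for some $k$ if and only if $Q<Q'$ or $\Ga$ is virtually $\Z^{Q'}$.
\end{corollary}

\bigskip
Under the hypotheses of Theorem~\ref{thm_lower}, Pansu's differentiation theorem \cite{pansu} rules out regular maps $\Ga\ra\La$. Quantitative versions of it are known for mappings which are Lipschitz at large distances: Li \cite{li} obtains distortion bounds which are a power of $\log R$ for Euclidean targets, and a power of $\log\log R$ for Carnot targets. A wiring of small volume, however, may have many long wires, and only their average length is controlled. Part (1) of Theorem~\ref{thm_lower} follows from the next statement, which makes no reference to wires.

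\begin{theorem}
\label{thm_average}
Suppose that $Q=Q'$, and that $G$ and $G'$ are not isomorphic. Then there is an $a>0$ such that for every $k$, all sufficiently large $R$, and every mapping $f:B_R\ra\La$ which is at most $k$-to-$1$,
$$
\frac{1}{|B_R|}\sum_{xy}\min\{d(f(x),f(y)),R\}\geq(\log R)^a\,,
$$
where the sum runs over the edges of $B_R$.
\end{theorem}

This has a consequence in ergodic theory. Austin \cite{austin} proved that the asymptotic cone is an invariant of integrable measure equivalence, while $\Z^4$ and the Heisenberg group admit an orbit equivalence which is $L^p$ for every $p<1$ \cite{DKLMT}. For orbit equivalences the obstruction persists slightly below $L^1$, and it involves only one of the two cocycles.

\begin{corollary}
\label{cor_oe}
Let $\Ga$, $\La$ and $a$ be as in Theorem~\ref{thm_average}. Suppose the two groups have essentially free measure preserving actions on a probability space $\Omega$ with the same orbits, and define $\chi:\Ga\times\Omega\ra\La$ by $g\om=\chi(g,\om)\om$. Then for some generator $s$ of $\Ga$,
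$$
\int_\Omega\frac{|\chi(s,\om)|}{\log^a(2+|\chi(s,\om)|)}\,d\om=\infty\,.
$$
\end{corollary}

Two questions are left open. We do not determine the optimal exponent of the logarithm in the critical case. We also do not decide whether the wiring profile is linear for groups which have isomorphic asymptotic cones but are not quasi-isometric.

\section{Polygons in nilpotent groups}
\label{sec_polygons}

This section contains the algebra needed for the lower bounds. Here and in Section~\ref{sec_lower} we assume that $Q=Q'$ and that $G$, $G'$ are not isomorphic. The letters $C$ and $c$ denote positive constants which may depend on the groups, the generating sets, and $k$.

Composing with quasi-isometries changes multiplicities, volumes of wirings, and sums of edge lengths by at most bounded factors, at the cost of shrinking the radius of the ball by a bounded factor. We may therefore pass to subgroups of finite index and change generators. By \cite{gromov} we may assume that $\Ga$ and $\La$ are lattices in simply connected nilpotent Lie groups $N$ and $N'$, of step at most $\ka$. We refer to \cite[Chapter II]{raghunathan} for facts about such lattices.

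Choose complements $V_j$ to the successive terms of the lower central series of the Lie algebra of $N$. Using exponential coordinates we identify both $N$ and $G$ with $\oplus_jV_j$, and we fix a Euclidean norm $\|\cdot\|$ on this space. The projection $\pi:N\ra V_1$ is a homomorphism. Passing to a further subgroup of finite index, we may assume that the generators of $\Ga$ are $s_1^{\pm1},\ldots,s_m^{\pm1}$, where the vectors $X_i:=\pi(s_i)$ form a basis of $V_1$. We define $V_j'$ and $\pi':N'\ra V_1'$ in the same way.

By \cite{guivarch} we have $c\,r^Q\leq|B_r|\leq Cr^Q$ for $r\geq1$, and the components $g_j\in V_j$ of any $g\in\Ga$ satisfy
\begin{equation}
\label{eqn_ball_box}
c\,|g|\leq\max_j\|g_j\|^{1/j}\leq C|g|\,.
\end{equation}
Let $\de_T$ act on $V_j$ by $T^j$. For $T\geq1$ the rescaled product
$$
x\cdot_Ty:=\de_T^{-1}(\de_Tx\cdot\de_Ty)
$$
is the Baker--Campbell--Hausdorff product of a Lie bracket which differs from the bracket of $G$ by $O(1/T)$. Hence on bounded sets these products are uniformly Lipschitz, and they differ from the product of $G$ by $O(1/T)$. The same holds for $\La$ and $G'$.

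The elements $X_1,\ldots,X_m$ are rational for the rational structure that $\Ga$ induces on $G$, so they generate a lattice in $G$. We fix a finite set $\mathcal W$ of words in $m$ letters which presents this lattice with respect to these generators.

\begin{lemma}
\label{lem_polygons}
Let $L$, $q$ be positive integers, and $r=Lq$.
\begin{enumerate}
\item $|w(s_1^r,\ldots,s_m^r)|\leq CL^{-1/\ka}r$ for every $w\in\mathcal W$.
\item If $|g|\leq Mr$ and $|t|\leq Lr$, then $|s_i^{-t}gs_i^t|\leq C_ML^{1-1/\ka}r$.
\item Every $g\in B_r$ can be written as $g=s_{i_1}^{t_1q}\cdots s_{i_l}^{t_lq}h$, where $l\leq C$, the $t_j$ are integers with $|t_j|\leq L$, and $|h|\leq CL^{-1/\ka}r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn_ball_box}, an element $h\in\Ga$ with $\de_T^{-1}h=O(1/L)$ has length $O(L^{-1/\ka}T)$. Also $\de_T^{-1}(s_i^t)=(t/T)X_i+O(1/T)$ for $|t|\leq T$.

(1). Since $w(X_1,\ldots,X_m)=0$ in $G$, we have $\de_r^{-1}w(s_1^r,\ldots,s_m^r)=O(1/r)$.

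(2). For $T=Lr$ the vector $\de_T^{-1}(s_i^t)$ is bounded and $\|\de_T^{-1}g\|\leq C_M/L$. So $\|\de_T^{-1}(s_i^{-t}gs_i^t)\|\leq C_M/L$.

(3). The point $\de_r^{-1}g$ lies in a fixed compact set. By Chow's theorem it is a product in $G$ of $l\leq C$ elements $\tau_jX_{i_j}$ with $|\tau_j|\leq1$. Choose $t_j$ with $|t_j|\leq L$ and $|t_j/L-\tau_j|\leq1/L$. The remainder $h$ then satisfies $\de_r^{-1}h=O(1/L)$.
\end{proof}

\bigskip
The hypothesis on the cones enters only through the next lemma. For a linear map $A:V_1\ra V_1'$ and $w\in\mathcal W$, let $w(A):=w(AX_1,\ldots,AX_m)$, computed in $G'$.

\begin{lemma}
\label{lem_degenerate}
There is a $\theta\in(0,1]$ with the following property. If $\|AX_i\|\leq1$ for all $i$ and $\|w(A)\|\leq\eps$ for all $w\in\mathcal W$, then there is a linear functional $\xi$ on $V_1'$ with $\|\xi\|=1$ and $\|\xi\circ A\|\leq C\eps^\theta$.
\end{lemma}

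\begin{proof}
Suppose first that $w(A)=0$ for all $w\in\mathcal W$. Then $X_i\mapsto AX_i$ defines a homomorphism from a lattice of $G$ to $G'$, which extends to $G$ by Malcev's theorem. If $A$ were surjective, this homomorphism would map each $V_j$ onto $V_j'$. As $\sum_jj\dim V_j=Q=\sum_jj\dim V_j'$, it would then be an isomorphism, which is excluded.

Thus the continuous semialgebraic function $A\mapsto\min_{\|\xi\|=1}\|\xi\circ A\|$ vanishes on the zero set of the polynomial $\sum_w\|w(A)\|^2$. The lemma follows from the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}.
\end{proof}

The last lemma says that a path in $\La$ with no long step and a nearly straight projection ends close to a horizontal segment.

\begin{lemma}
\label{lem_lifting}
Let $T\geq1$, $0<\eps\leq1$, $Z\in V_1'$, and $h_0,\ldots,h_{L-1}\in\La$. Suppose
$$
\sum_t|h_t|\leq T\,,\qquad\max_t|h_t|\leq\eps T\,,\qquad\sum_t\Big\|\pi'(h_t)-\frac TLZ\Big\|\leq\eps T\,.
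$$
Then $\|\de_T^{-1}(h_0\cdots h_{L-1})-Z\|\leq C\eps$.
\end{lemma}

\begin{proof}
Let $y_t:=\de_T^{-1}h_t$. By \eqref{eqn_ball_box} we have $\|y_t\|\leq C|h_t|/T$ and $\|y_t-\pi'(h_t)/T\|\leq C(|h_t|/T)^2$. Therefore
$$
\sum_t\|y_t\|\leq C\,,\qquad\sum_t\|y_t-Z/L\|\leq C\eps\,,\qquad\|Z\|\leq C\,.
$$
For bounded $y$, the $V_j'$-component of $z\cdot_Ty-z$ has norm at most $C\|y\|(1+\|z_1\|+\ldots+\|z_{j-1}\|)^\ka$. By induction on $j$, a $\cdot_T$-product of vectors whose norms have bounded sum is bounded, uniformly in $T$ and in the number of factors. Consequently, if we replace the factors $y_t$ by $Z/L$ one at a time, each replacement changes the product by at most $C\|y_t-Z/L\|$. The product of $L$ copies of $Z/L$ is $Z$.
\end{proof}

\bigskip
\section{Differentiation and the lower bounds}
\label{sec_lower}

We now prove Theorems~\ref{thm_average} and \ref{thm_lower} and Corollary~\ref{cor_oe}. We first find a scale at which a given mapping is nearly straight along the generators, and then show that near a typical point its projection to $V_1'$ is close to an affine map. The linear part must be almost degenerate, and the theorems follow by counting.

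Let $R$ be large and $f:B_R\ra\La$. Suppose that each edge $xy$ of $B_R$ is given a length $\ell(xy)\geq d(f(x),f(y))$. Put
$$
K:=1+\frac1{|B_R|}\sum_{xy}\ell(xy)\,,\qquad u:=\pi'\circ f\,,
$$
and
$$
\be:=\Big(\frac{\log\log R}{\log R}\Big)^{1/2},\qquad L:=\lceil\log R\rceil^\ka\,,
$$
so that $L^{-1/\ka}\leq\be$. Note that $\|u(x)-u(y)\|\leq C\,d(f(x),f(y))$. Summing along a geodesic word for $h$ gives
\begin{equation}
\label{eqn_mean_lipschitz}
\sum_{x\in B_{R/2}}d(f(x),f(xh))\leq CK|h|\,|B_R|\qquad\text{for }|h|\leq R/2\,.
\end{equation}

For a positive integer $r\leq R/4$ and $x\in B_{3R/4}$ let
$$
v_i^r(x):=\frac1r\Big(u(xs_i^r)-u(x)\,,\ \sum_{t=0}^{r-1}\ell(xs_i^t\,xs_i^{t+1})\Big)\in V_1'\oplus\R\,,
$$
where $xs_i^t\,xs_i^{t+1}$ denotes the edge with these endpoints. The second component will detect long edges which are invisible in $V_1'$. We have
\begin{equation}
\label{eqn_mean_v}
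\sum_{x\in B_{3R/4}}\|v_i^r(x)\|\leq CK|B_R|\,.
\end{equation}
If $r=Lq$ and $x\in B_{R/2}$, then $v_i^r(x)$ is the average of the vectors $v_i^q(xs_i^{tq})$, $0\leq t<L$. We denote their oscillation by
$$
O_i^r(x):=\frac1L\sum_{t=0}^{L-1}\|v_i^q(xs_i^{tq})-v_i^r(x)\|\,.
$$

As the lengths are only controlled in $L^1$, we will measure errors in $L^{1/2}$. For a scalar or vector valued function $E$ let
$$
[E]_\rho:=\Big(\frac1{|B_R|}\sum_{x\in B_\rho}\|E(x)\|^{1/2}\Big)^2\leq\frac1{|B_R|}\sum_{x\in B_\rho}\|E(x)\|\,.
$$
The quantity $[\,\cdot\,]_\rho^{1/2}$ is subadditive, and $[E(\,\cdot\,g)]_{R/8}\leq[E]_{R/4}$ if $|g|\leq R/8$.

\bigskip
\subsection*{The choice of scale}
As is usual in quantitative differentiation (compare \cite{li}), the scale is found by telescoping a convex quantity. Here that quantity must have linear growth.

\begin{lemma}
\label{lem_scale}
There is an $r=L^j$ with $j\geq1$ and $Lr\leq\sqrt R$, such that for all $i$,
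$$
[O_i^r]_{R/4}+[O_i^{Lr}]_{R/4}\leq CK\be\,.
$$
\end{lemma}

The proof rests on an elementary inequality. Let $\Phi(v):=\sqrt{K^2+\|v\|^2}$.

\begin{lemma}
\label{lem_convexity}
Let $v_0,\ldots,v_{L-1}$ be vectors in a Euclidean space, with average $\bar v$. Put $W:=\frac1L\sum_t\Phi(v_t)$ and $D:=W-\Phi(\bar v)$. Then $D\geq0$ and
$$
\frac1L\sum_t\|v_t-\bar v\|\leq\frac WK\sqrt{2WD}\,.
$$
\end{lemma}

\begin{proof}
Let $z_t:=(K,v_t)$, let $e$ be the unit vector in the direction of $(K,\bar v)$, and let $P$ be the orthogonal projection onto $e^\perp$. Then $W$ is the average of $\|z_t\|$, and $D$ is the average of $\|z_t\|-\langle z_t,e\rangle\geq0$. Since $\|Pz_t\|^2\leq2\|z_t\|(\|z_t\|-\langle z_t,e\rangle)$, the Cauchy--Schwarz inequality bounds the average of $\|Pz_t\|$ by $\sqrt{2WD}$. Finally,
$$
\|Pz_t\|=\|P(0,v_t-\bar v)\|\geq\frac K{\Phi(\bar v)}\|v_t-\bar v\|\geq\frac KW\|v_t-\bar v\|\,.\qedhere
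$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_scale}]
Let $J$ be the largest integer with $L^J\leq\sqrt R$; then $J\geq c\be^{-2}$. For $1\leq j\leq J$ and $q=L^{j-1}$, let $W_{i,j}(x)$ and $D_{i,j}(x)$ be the quantities of Lemma~\ref{lem_convexity} for the vectors $v_i^q(xs_i^{tq})$, $0\leq t<L$. With $\phi(x):=\max\{1-2|x|/R,0\}$, put
$$
e_j:=\frac1{|B_R|}\sum_{i,x}\phi(x)\,\Phi(v_i^{L^j}(x))\,,\qquad0\leq j\leq J\,.
$$
By \eqref{eqn_mean_v} we have $0\leq e_j\leq CK$. Right translation by $s_i^{tq}$ changes $\phi$ by at most $2R^{-1/2}$, so \eqref{eqn_mean_v} also gives
$$
\frac1{|B_R|}\sum_{i,x}\phi(x)D_{i,j}(x)\leq e_{j-1}-e_j+CKR^{-1/2}\,.
$$
The left hand sides are nonnegative and their sum over $j$ is at most $CK$. Hence two consecutive ones are both at most $CK/J\leq CK\be^2$. Let $j$ be either of these two indices. Since $\phi\geq1/2$ on $B_{R/4}$, Lemma~\ref{lem_convexity}, H\"older's inequality and \eqref{eqn_mean_v} give
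\begin{align*}
[O_i^{L^j}]_{R/4}^{1/2}&\leq\frac{CK^{-1/2}}{|B_R|}\sum_{x\in B_{R/4}}W_{i,j}(x)^{3/4}D_{i,j}(x)^{1/4}\\
&\leq CK^{-1/2}K^{3/4}(K\be^2)^{1/4}=C(K\be)^{1/2}\,.\qedhere
\end{align*}
\end{proof}

\bigskip
\subsection*{The approximate differential}
Fix $r$ as in Lemma~\ref{lem_scale} and let $q:=r/L$. Define linear maps $A_x:V_1\ra V_1'$ by
$$
A_xX_i:=\frac{u(xs_i^r)-u(x)}r\,,
$$
so that $A_xX_i$ is the first component of $v_i^r(x)$. For $0\leq t\leq L$ the definition of $O_i^r$ gives
\begin{equation}
\label{eqn_side}
\|u(ys_i^{tq})-u(y)-tq\,A_xX_i\|\leq r\,O_i^r(y)+r\,\|A_yX_i-A_xX_i\|\,.
\end{equation}

\begin{lemma}
\label{lem_affine}
As functions of $x$,
\begin{enumerate}
\item $[A_{xg}X_i-A_xX_i]_{R/8}\leq C_MK\be$ whenever $|g|\leq Mr$ and $R$ is large in terms of $M$;
\item $[u(xg)-u(x)-A_x\pi(g)]_{R/8}\leq CK\be r$ whenever $|g|\leq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
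(1). Let $E_t(y):=\|v_i^r(ys_i^{tr})-v_i^{Lr}(y)\|$. By concavity the average of $E_t^{1/2}$ over $0\leq t<L$ is at most $(O_i^{Lr})^{1/2}$. So we can fix a $t$ with $[E_t]_{R/4}\leq CK\be$. For $y:=xs_i^{-tr}$ and $y':=xgs_i^{-tr}$ we have
\begin{align*}
\|A_{xg}X_i-A_xX_i\|\leq{}&E_t(y)+E_t(y')\\
&+\frac{\|u(y)-u(y')\|+\|u(ys_i^{Lr})-u(y's_i^{Lr})\|}{Lr}\,.
\end{align*}
The elements $y^{-1}y'$ and $(ys_i^{Lr})^{-1}y's_i^{Lr}$ do not depend on $x$, and have length at most $C_ML^{1-1/\ka}r$ by Lemma~\ref{lem_polygons}(2). By \eqref{eqn_mean_lipschitz} the last term contributes at most $C_MKL^{-1/\ka}\leq C_MK\be$.

(2). Write $g$ as in Lemma~\ref{lem_polygons}(3). Then $u(xg)-u(x)-A_x\pi(g)$ is a sum of $l+1\leq C$ terms, one for each factor. The term of a factor $s_i^{tq}$ is bounded by the right hand side of \eqref{eqn_side}, where $y$ is the initial point of the corresponding side if $t\geq0$, and its terminal point otherwise. Here $y=xg'$, with $g'$ independent of $x$ and $|g'|\leq Cr$, so Lemma~\ref{lem_scale} and (1) apply. The term of the factor $h$ contributes at most $CK|h|\leq CK\be r$, by \eqref{eqn_mean_lipschitz} and \eqref{eqn_mean_v}.
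\end{proof}

Let $\mathcal V\subset B_{Cr}$ be the set of elements $w'(s_1^r,\ldots,s_m^r)$, where $w'$ is a prefix of a word in $\mathcal W$. It contains the identity, and its cardinality is bounded.

\begin{lemma}
\label{lem_good_point}
There are a number $\la\in[K,CK]$, a point $x\in B_{R/8}$, and a set $U\subset B_r$ with $|U|\geq\frac12|B_r|$, such that the following hold for $A:=A_x$.
\begin{enumerate}
\item For all $g\in\mathcal V\cup U$ and all $i$,
$$
\|v_i^r(xg)\|\leq\la\,,\qquad O_i^r(xg)\leq\be\la\,,\qquad\|A_{xg}X_i-AX_i\|\leq\be\la\,.
$$
\item For all $w\in\mathcal W$, $\ d\big(f(x),f(x\,w(s_1^r,\ldots,s_m^r))\big)\leq\be\la r$.
\item For all $g\in U$,
$$
d(f(x),f(xg))\leq\la r\,,\qquad\|u(xg)-u(x)-A\pi(g)\|\leq\be\la r\,.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\la=HK$, with $H\geq1$ a constant. For fixed $g\in\mathcal V\cup B_r$, $i$ and $w$, each of the listed inequalities has the form $E(x)\leq Hb$, where $[E]_{R/8}\leq Cb$. This follows from \eqref{eqn_mean_lipschitz}, \eqref{eqn_mean_v}, and Lemmas~\ref{lem_polygons}(1), \ref{lem_scale} and \ref{lem_affine}. By Markov's inequality, each fails for at most $CH^{-1/2}|B_R|$ points $x\in B_{R/8}$.

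Discard the points $x$ at which an inequality with $g\in\mathcal V$ or $w\in\mathcal W$ fails. Discard also those at which some inequality fails for more than half of the $g\in B_r$. This removes at most $CH^{-1/2}|B_R|$ points, which is less than $|B_{R/8}|$ if $H$ is large.
\end{proof}

Looking at the second components in (1), we see that for $g\in\mathcal V\cup U$:
\begin{equation}
\label{eqn_no_long_step}
\parbox{0.85\textwidth}{the segment from $xg$ to $xgs_i^r$ has $\ell$-length at most $\la r$, and each of its $L$ consecutive subsegments of $q$ edges has $\ell$-length at most $q\la+r\be\la\leq2\be\la r$.}
\end{equation}

\bigskip
\subsection*{Counting}

\begin{proof}[Proof of Theorem~\ref{thm_average}]
We first prove the estimate without the truncation at $R$. We may then make the reductions of Section~\ref{sec_polygons}. Take $\ell(xy)=d(f(x),f(y))$, let $x$, $\la$, $U$, $A$ be as in Lemma~\ref{lem_good_point}, and put $T:=\la r$. Note that $1/T\leq1/L\leq\be$.

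For $g\in\mathcal V$, apply Lemma~\ref{lem_lifting} with
$$
h_t=f(xgs_i^{tq})^{-1}f(xgs_i^{(t+1)q})\,,\qquad Z=\la^{-1}A_{xg}X_i\,,\qquad\eps=2\be\,.
$$
Its hypotheses hold by \eqref{eqn_no_long_step} and Lemma~\ref{lem_good_point}(1), and we get
$$
\de_T^{-1}\big(f(xg)^{-1}f(xgs_i^r)\big)=\la^{-1}AX_i+O(\be)\,.
$$
Multiplying these elements and their inverses along a word $w\in\mathcal W$ yields
$$
\de_T^{-1}\big(f(x)^{-1}f(x\,w(s_1^r,\ldots,s_m^r))\big)=w(\la^{-1}A)+O(\be)\,.
$$
The left hand side is $O(\be)$ by Lemma~\ref{lem_good_point}(2) and \eqref{eqn_ball_box}. Lemma~\ref{lem_degenerate} therefore provides a unit functional $\xi$ with $\|\xi\circ A\|\leq C\be^\theta\la$. By Lemma~\ref{lem_good_point}(3), for every $g\in U$ the element $f(x)^{-1}f(xg)$ lies in the slab
$$
\Sigma:=\{h\in\La\mid|h|\leq T\,,\ |\xi(\pi'(h))|\leq C\be^\theta T\}\,.
$$

Some generator $s'$ of $\La$ has $|\xi(\pi'(s'))|\geq c$. Since $\be^\theta T\geq1$, there is a positive integer $p\leq C\be^\theta T$ for which the translates $\Sigma(s')^{jp}$, $0\leq j\leq T/p$, are disjoint. They lie in a ball of radius $2T$, so $|\Sigma|\leq C\be^\theta T^Q$. Hence
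$$
c\,r^Q\leq|U|\leq k|\Sigma|\leq C\be^\theta\la^Qr^Q\,,
$$
and $K\geq c\be^{-\theta/Q}$. This proves the untruncated estimate for every $a<\theta/(2Q)$, and $\theta$ does not depend on $k$.

Now return to the original groups, and let $K_0$ be the truncated average in the statement. We may assume $K_0\leq\log R$. At most $K_0|B_R|/R$ edges have endpoints whose images are at distance $R$ or more. Let $R_1:=R^{1/(2Q)}$ and choose $y\in B_{R/2}$ uniformly at random. The expected number of such edges in $yB_{R_1}$ is at most $CK_0|B_{R_1}|/R$, which tends to zero. The expected sum of the truncated lengths over the edges of $yB_{R_1}$ is at most $CK_0|B_{R_1}|$. So for some $y$ no edge of $yB_{R_1}$ is truncated, and this sum is at most $CK_0|B_{R_1}|$. The untruncated estimate on $yB_{R_1}$ now gives the theorem, again for every $a<\theta/(2Q)$.
\end{proof}

\bigskip
\begin{proof}[Proof of Theorem~\ref{thm_lower}]
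Let $R$ be the largest integer with $|B_R|\leq n$; then $|B_R|\geq cn$. Consider a coarse $k$-wiring of $B_R$ with vertex map $f$ and volume $v$. Erasing loops, we may assume that each wire is a simple path. Let $\ell(xy)$ be the length of the wire of $xy$. Since $\La$ has bounded degree, $\sum\ell(xy)\leq Cv$.

(1). This follows from Theorem~\ref{thm_average}, after decreasing $a$.

(2). We make the reductions of Section~\ref{sec_polygons} for $\Ga$. Here $u=f$ and $m<Q$, and we must show that
\begin{equation}
\label{eqn_euclidean_goal}
\la\geq c\,\be^{-(Q-m)/(Q-1)}\,,
\end{equation}
with the notation of Lemma~\ref{lem_good_point}. Choose $i$ so that $\mu:=\|AX_i\|\leq\la$ is maximal. For $g\in U$ let $\gamma_g$ be the concatenation of the wires along the segment from $xg$ to $xgs_i^r$. By Lemma~\ref{lem_good_point}, \eqref{eqn_side} and \eqref{eqn_no_long_step}, every $\gamma_g$ is contained in the set $\Sigma$ of lattice points within distance $C\be\la r$ of
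$$
\{f(x)+AY\mid Y\in V_1\,,\ \|Y\|\leq Cr\}\,.
$$
As $\be\la r\geq1$, we have
$$
|\Sigma|\leq C(\mu+\be\la)^m(\be\la)^{Q-m}r^Q\,.
$$

If $\mu\leq2\be\la$, then $|U|\leq k|\Sigma|$ gives $\la\geq c/\be$, which implies \eqref{eqn_euclidean_goal}.

If $\mu>2\be\la$, then the endpoints of $\gamma_g$ differ by $rA_{xg}X_i$, a vector of norm at least $r\mu/2$. So $\gamma_g$ contains at least $c\,r\mu$ distinct edges. Each edge of $\Z^Q$ lies on at most $k$ wires, and each edge of $\Ga$ lies on at most $r$ of the segments. Therefore $c\,r\mu|U|\leq Ckr|\Sigma|$, which gives
$$
c\leq\mu^{m-1}(\be\la)^{Q-m}\leq\la^{Q-1}\be^{Q-m}\,.
$$
This is \eqref{eqn_euclidean_goal}.
\end{proof}

\bigskip
\begin{proof}[Proof of Corollary~\ref{cor_oe}]
For almost every $\om$ the mapping $f_\om(g):=\chi(g^{-1},\om)^{-1}$ is injective, and the cocycle identity gives
$$
d(f_\om(g),f_\om(gs))=|\chi(s^{-1},g^{-1}\om)|\,.
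$$
We apply Theorem~\ref{thm_average} to $f_\om$ and integrate over $\om$. For large $R$ this yields
$$
\sum_s\int_\Omega\frac{\min\{|\chi(s,\om)|,R\}}{(\log R)^a}\,d\om\geq1\,,
$$
where $s$ runs over the generators. The integrands tend to zero pointwise as $R\ra\infty$, and $\min\{t,R\}/(\log R)^a\leq Ct/\log^a(2+t)$ for $t\geq0$ and $R\geq2$. If all the integrals in the statement were finite, this would contradict the Dominated Convergence Theorem.
\end{proof}

\bigskip
\section{Routing and the upper bounds}
\label{sec_upper}

This section is devoted to Theorem~\ref{thm_upper}; we drop the standing assumptions of Section~\ref{sec_polygons}. We first place the vertices by recursive bisection, as in the planar layouts of \cite{valiant,BL}. We then draw the wires one scale at a time with the Lov\'asz local lemma, in the spirit of \cite{LMR}. The notation $B(z,r)$ refers to balls in $\La$, and $\al:=1-1/Q\in(0,1)$.

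\subsection*{Placing the vertices}
Given a finite subgraph $F\subset\Ga$ and a mapping $f$ of its vertices to $\La$, we call $d(f(x),f(y))$ the {\bf span} of the edge $xy$. Let $n_f(r)$ be the maximum over $z\in\La$ of the number of edges of span greater than $r$ with an endpoint mapped into $B(z,r)$.

\begin{lemma}
\label{lem_placement}
Let $F\subset\Ga$ be a subgraph with $n=2^p$ vertices, and let $D\geq1$. Then there is an injection $f$ of the vertices of $F$ into a ball of radius $CDn^{1/Q'}$ in $\La$, such that
$$
n_f(r)\leq C(1+r/D)^{\al Q'}\qquad\text{for all }r\geq1\,.
$$
\end{lemma}

\begin{proof}
We first order the vertices of $F$ so that every interval $I$ is joined to its complement by at most $C|I|^\al$ edges. This is the balancing argument of Bhatt and Leighton \cite{BL}.

By \cite{HMT}, from any finite $S\subset\Ga$ one can remove at most $C|S|^\al$ vertices so that every remaining component has at most $|S|/2$ vertices. List the removed vertices first, and then the components, each ordered recursively. In the resulting order, every initial segment is joined to the rest of $S$ by at most $C|S|^\al$ edges.

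Now let $S$ be a set of $2^j\geq2$ vertices of $F$, and let $b(S)$ be the number of edges of $F$ leaving $S$. Regard the above order of $S$ as cyclic, and rotate an arc of $2^{j-1}$ consecutive vertices until it reaches the complementary arc. At each step the number of edges from the arc to $F\setminus S$ changes by a bounded amount. So at some step it is within $C$ of $b(S)/2$. This splits $S$ into two halves $S'$, each with
$$
b(S')\leq\tfrac12b(S)+C2^{j\al}\,.
$$
Starting from $b(F)=0$ and iterating, we get an order of $F$ in which each dyadic interval $I$ of length $2^j$ has $b(I)\leq C\sum_{i>j}2^{j-i}2^{i\al}\leq C2^{j\al}$. An arbitrary interval is a union of dyadic ones, at most two of each length, so this order has the required property.

Next let $Z_0$ be a maximal $D$-separated subset of $\La$, and $Z_{i+1}$ a maximal $2^{i+1}D$-separated subset of $Z_i$. Assign to each point of $Z_i$ a nearest point of $Z_{i+1}$ as its parent. Call the set of descendants in $Z_0$ of a point of $Z_i$ an $i$-cell. An $i$-cell has diameter at most $2^{i+2}D$ and at most $C2^{iQ'}$ points, and a ball of radius $2^{i+3}D$ meets at most $C$ of the $i$-cells. Choose $n$ points of $Z_0$ in a ball of radius $CDn^{1/Q'}$. Since the cells are nested, we can order these points so that every cell meets them in an interval. Let $f$ be the order preserving bijection.

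If $r\leq4D$, a ball of radius $r$ contains boundedly many points of $Z_0$, and $n_f(r)\leq C$. Otherwise choose $i$ with $2^{i+2}D\leq r<2^{i+3}D$. An edge of span greater than $r$ has its endpoints in different $i$-cells, and the preimage of an $i$-cell is an interval of length at most $C2^{iQ'}$. Hence $n_f(r)\leq C2^{i\al Q'}$.
\end{proof}

\bigskip
\subsection*{Drawing the wires}
An {\bf $r$-chain} for an edge $xy$ is a sequence $f(x)=p_0,p_1,\ldots,p_l=f(y)$ in $\La$ with $d(p_t,p_{t+1})\leq r$ for all $t$. We call $p_1,\ldots,p_{l-1}$ its {\bf waypoints}, and always count waypoints with multiplicity.

\begin{lemma}
\label{lem_routing}
For every $0\leq\si<Q'-1$ and $M\geq1$ there are $k$ and $C_1$ with the following property. Let $F\subset\Ga$ be a finite subgraph, $f$ an injection of its vertices into $\La$, and $\rho\geq1$. Suppose that:
\begin{enumerate}
\item $n_f(r)\leq Mr^\si$ for $1\leq r\leq\rho$.
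\item The edges of $F$ have $\rho$-chains which together have at most $M\rho^\si$ waypoints in each ball of radius $\rho$.
\end{enumerate}
Then $f$ extends to a coarse $k$-wiring whose image lies within distance $C_1\rho$ of the image of $f$ and these chains.
\end{lemma}

We will use the following random paths. Fix a geodesic from the identity to each $g\in\La$, and let $[y,y']$ be the translate by $y$ of the one for $y^{-1}y'$. For a positive integer $r'$, the {\bf $r'$-marks} of $[y,y']$ are its endpoints and its vertices whose distance from $y$ is a multiple of $r'$. At most $6$ of them lie in any ball of radius $2r'$.

\begin{lemma}
\label{lem_random_geodesic}
Let $r\geq r'$. Suppose $y$, $y'$ are independent and uniformly distributed on two balls with radii in $[r/2,r]$, whose centers are at distance at most $r$. Then the expected number of $r'$-marks of $[y,y']$ in any ball $B(z,2r')$ is at most $C(r'/r)^{Q'-1}$.
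\end{lemma}

\begin{proof}
There are at most $Cr^{Q'}$ possible values of $g=y^{-1}y'$. For each of them the marks are the points $yh$, where $h$ runs over a set of at most $Cr/r'$ elements depending only on $g$. For each $h$ there are at most $C(r')^{Q'}$ values of $y$ with $yh\in B(z,2r')$. Each pair $(y,y')$ has probability at most $Cr^{-2Q'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_routing}]
We will choose a large integer $\tau$, and then $M_1$ much larger than $\tau^{Q'}M$; the constants $C$ depend on none of $\tau$, $M$, $M_1$. Call a power $r$ of $\tau$ admissible if the edges have $r$-chains with at most $M_1r^\si$ waypoints in each ball of radius $r$. By (2), the least power of $\tau$ which is at least $\rho$ is admissible. Suppose that $r=\tau r'$ is admissible and $1\leq r'\leq\rho$. We show that $r'$ is admissible.

An edge of span at most $r'$ receives the chain without waypoints. For any other edge, with $r$-chain $p_0,\ldots,p_l$, choose $y_t\in B(p_t,r)$ uniformly at random for $0\leq t\leq l$, all choices being independent. The new chain consists of the $r'$-marks of
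$$
[p_0,y_0],\ [y_0,y_1],\ \ldots,\ [y_{l-1},y_l],\ [y_l,p_l]\,.
$$
It suffices to bound the number of marks in $B(z,2r')$ for $z$ in a maximal $r'$-separated subset of $\La$.

By (1), at most $C\tau^{Q'}M(r')^\si$ of the edges in question have an endpoint mapped into $B(z,6r)$. So the first and last geodesics of the chains put at most $\frac12M_1(r')^\si$ marks in $B(z,2r')$.

A middle geodesic $[y_t,y_{t+1}]$ can meet $B(z,2r')$ only if $p_t\in B(z,6r)$, and there are at most $CM_1r^\si$ of these. By Lemma~\ref{lem_random_geodesic}, the expected number of middle geodesics with a mark in $B(z,2r')$ is at most
$$
CM_1r^\si\tau^{1-Q'}=C\tau^{\si+1-Q'}M_1(r')^\si\,.
$$
Put $b:=M_1(r')^\si/24$, and fix $\tau$ so large that this expectation is at most $b/6$. The middle geodesics with $t$ even are independent, and so are those with $t$ odd. Let $\mathcal E_z$ be the event that in one of these two families at least $b$ geodesics have a mark in $B(z,2r')$. By Chernoff's bound its probability is at most $2\cdot2^{-b}\leq2\cdot2^{-M_1/24}$.

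The event $\mathcal E_z$ is determined by those $y_t$ with $p_t\in B(z,7r)$. It therefore shares variables with at most $C\tau^{Q'}$ other events, and only finitely many of the events are nonempty. If $M_1$ is large, the local lemma \cite[Chapter 5]{AS} shows that with positive probability no $\mathcal E_z$ occurs. In that case the middle geodesics put at most $12b=\frac12M_1(r')^\si$ marks in each $B(z,2r')$. Thus $r'$ is admissible, and the new chains lie within distance $4r$ of the old ones.

By induction $1$ is admissible. The resulting $1$-chains are walks, and each vertex of $\La$ lies on at most $M_1+C$ of them. Summing the displacements $4r$ over all steps gives the bound $C_1\rho$.
\end{proof}

\bigskip
\begin{proof}[Proof of Theorem~\ref{thm_upper}]
After enlarging the given subgraph $F$, we may assume that it has $n=2^p\geq2$ vertices.

(1). Let $f$ be given by Lemma~\ref{lem_placement} with $D=1$. Since $Q<Q'$, we have $\si:=\al Q'=Q'-Q'/Q<Q'-1$. Apply Lemma~\ref{lem_routing} with $\rho$ the diameter of the image of $f$, and with chains having no waypoints. The wiring lies in a ball of radius $Cn^{1/Q'}$, so its volume is at most $Cn$.

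(2). Let $\si:=Q/b<Q-1$ and $D:=\lceil(\log n)^{1/\si}\rceil$. Lemma~\ref{lem_placement} gives an $f$ with $n_f(r)\leq C(1+r/D)^{Q-1}$. In particular, condition (1) of Lemma~\ref{lem_routing} holds for $\rho=D$. It remains to construct the $D$-chains.

An edge of span at most $D$ needs no waypoints. For an edge $xx'$ with span in $(2^{j-1}D,2^jD]$, where $j\geq1$, choose independent uniform points $y_i\in B(f(x),2^iD)$ and $y_i'\in B(f(x'),2^iD)$ for $0\leq i\leq j$. Join the consecutive points of
$$
y_0,\ y_1,\ \ldots,\ y_j,\ y_j',\ \ldots,\ y_1',\ y_0'
$$
by the chosen geodesics. Their $D$-marks, together with $f(x)$ and $f(x')$, form a $D$-chain. Say that a geodesic has level $i$ if $i$ is the larger index of its endpoints. A geodesic of level $i$ belongs to an edge of span greater than $2^{i-1}D$, and stays within distance $C2^iD$ of the image of an endpoint. So at most $C2^{i(Q-1)}$ geodesics of level $i$ can meet a given ball $B(z,2D)$. By Lemma~\ref{lem_random_geodesic} they put an expected number of at most $C$ marks in it. There are at most $C\log n$ levels, so the expected number of waypoints in $B(z,2D)$ is at most $C\log n$.

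Replace each chain by a minimal subsequence which is still a $D$-chain for its edge. Nonconsecutive points are then more than $D$ apart, so each chain has at most $C$ waypoints in $B(z,2D)$. The chains of different edges are independent, and they all lie in a ball of radius $CDn^{1/Q}$. Hence only $Cn$ points $z$ of a maximal $D$-separated set need to be considered. By Chernoff's bound and a union bound, with positive probability every ball of radius $D$ contains at most $C\log n\leq CD^\si$ waypoints.

Lemma~\ref{lem_routing} now gives a coarse $k$-wiring inside a ball of radius $CDn^{1/Q}$, with $k$ and $C$ depending on $b$ but not on $F$. Its volume is at most $CD^Qn\leq Cn(\log n)^b$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm_upper} uses only that the source has bounded degree and separation profile $O(n^{1-1/Q})$. The theorem therefore holds for every graph with these two properties in place of $\Ga$.
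\end{remark}

\begin{thebibliography}{DKLMT22}

\bibitem[AS16]{AS}
N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, fourth ed., Wiley, Hoboken, NJ, 2016.

\bibitem[Aus16]{austin}
T.~Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, Groups Geom. Dyn. \textbf{10} (2016), 117--154.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[BH]{BH}
B.~Barrett and D.~Hume, \emph{Thick embeddings of graphs into symmetric spaces via coarse geometry}, with an appendix by L.~Guth and E.~Portnoy, arXiv:2112.05305.

\bibitem[BL84]{BL}
S.~N. Bhatt and F.~T. Leighton, \emph{A framework for solving {VLSI} graph layout problems}, J. Comput. System Sci. \textbf{28} (1984), 300--343.

\bibitem[BST12]{BST}
I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. \textbf{6} (2012), 639--658.

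\bibitem[DKLMT22]{DKLMT}
T.~Delabie, J.~Koivisto, F.~Le~Ma\^itre, and R.~Tessera, \emph{Quantitative measure equivalence between amenable groups}, Ann. H. Lebesgue \textbf{5} (2022), 1417--1487.

\bibitem[GG12]{GG}
M.~Gromov and L.~Guth, \emph{Generalizations of the {K}olmogorov--{B}arzdin embedding estimates}, Duke Math. J. \textbf{161} (2012), 2549--2603.

\bibitem[Gro81]{gromov}
M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{53} (1981), 53--73.

\bibitem[Gui73]{guivarch}
Y.~Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[Kal]{kalifa}
O.~Kalifa, \emph{Thick embeddings into the {H}eisenberg group and coarse wirings into groups with polynomial growth}, arXiv:2410.20956.

\bibitem[KB67]{KB}
A.~N. Kolmogorov and Ya.~M. Barzdin, \emph{On the realization of networks in three-dimensional space}, Problemy Kibernetiki \textbf{19} (1967), 261--268.

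\bibitem[Kel]{kelly}
S.~Kelly, \emph{A topological embedding of $T_3$ into $\Z^2$}, arXiv:2311.13195.

\bibitem[Lei84]{leighton}
F.~T. Leighton, \emph{New lower bound techniques for {VLSI}}, Math. Systems Theory \textbf{17} (1984), 47--70.

\bibitem[Li14]{li}
S.~Li, \emph{Coarse differentiation and quantitative nonembeddability for {C}arnot groups}, J. Funct. Anal. \textbf{266} (2014), 4616--4704.

\bibitem[LMR94]{LMR}
F.~T. Leighton, B.~M. Maggs, and S.~B. Rao, \emph{Packet routing and job-shop scheduling in $O(\text{congestion}+\text{dilation})$ steps}, Combinatorica \textbf{14} (1994), 167--186.

\bibitem[HMT20]{HMT}
D.~Hume, J.~M. Mackay, and R.~Tessera, \emph{Poincar\'e profiles of groups}, Rev. Mat. Iberoam. \textbf{36} (2020), 1835--1886.

\bibitem[NS]{NS}
R.~Nenadov and J.~Schillewaert, \emph{Thick embeddings in polynomial growth groups and symmetric spaces}, arXiv:2612.10189.

\bibitem[Pan83]{pansu_croissance}
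P.~Pansu, \emph{Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 415--445.

\bibitem[Pan89]{pansu}
P.~Pansu, \emph{M\'etriques de {C}arnot-{C}arath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) \textbf{129} (1989), 1--60.

\bibitem[Rag72]{raghunathan}
M.~S. Raghunathan, \emph{Discrete subgroups of {L}ie groups}, Springer, New York, 1972.

\bibitem[Val81]{valiant}
L.~G. Valiant, \emph{Universality considerations in {VLSI} circuits}, IEEE Trans. Comput. \textbf{30} (1981), 135--140.

\end{thebibliography}

\end{document}
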